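# Positive loops and symplectic cohomology without extensibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant, Hedicke and Kilgore proved that the symplectic cohomology of an atoroidal filling vanishes if some positive loop of contactomorphisms of the boundary extends to a Hamiltonian loop. We replace extensibility by a necessary and sufficient condition. For an arbitrary positive loop and an aspherical filling, symplectic cohomology vanishes if and only if the Floer groups of the iterates of the loop have bounded dimension. Otherwise the running maximum of these dimensions grows at least logarithmically. We also prove the "zero or infinite-dimensional" conjecture of Cant–Hedicke–Kilgore for Calabi–Yau fillings whose connected boundary has a periodic Reeb flow, or any positive loop of nonzero Maslov index.

## 1. Introduction

Let $(W^{2n},\omega)$ be a connected convex-at-infinity symplectic manifold with nonempty ideal contact boundary $Y$. We assume that $W$ is *strongly semipositive* [S1]: no $A\in\pi_2(W)$ has $\omega(A)>0$ and $2-n\le c_1(A)<0$. This includes Liouville, atoroidal and aspherical manifolds, and all manifolds with $2c_1=0$.

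Floer cohomology is taken over the universal Novikov field over $\mathbb Z/2$, and includes all free homotopy classes. For atoroidal $W$ it has the same dimension as the $\mathbb Z/2$-valued theory of [CHK].

Let $SH_e(W)\subset SH(W)$ be the subspace of *eternal* classes, those coming from the Floer cohomology of every contact isotopy [CHK, C]. If $W$ is aspherical, then $SH=SH_e$ if and only if $SH=0$.

Let $\varphi_t$, $t\in\mathbb R/\mathbb Z$, be a positive loop of contactomorphisms of $Y$ based at the identity. It always extends to a Hamiltonian *isotopy* $\Phi_t$ of $W$, whose time-one map $\tau$ has compact support. The loop is *extensible* if one can arrange $\tau=\mathrm{id}$. For a Reeb flow $R_t$ and small $\varepsilon>0$, put
$$d_k=\dim HF(\varphi_{kt}\circ R_{\varepsilon t}).$$
This is the dimension of the fixed point Floer cohomology of $\tau^k$ with small positive slope. For an extensible loop, $d_k$ is constant.

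### Previous results

- For Liouville $W$, an extensible positive loop forces $\dim SH<\infty$ (Uljarević [U], Merry–Uljarević [MU]). Their argument shows more generally that bounded $d_k$ forces $\dim SH<\infty$. Ritter [R] treated Hamiltonian circle actions.
- For atoroidal $W$, an extensible positive loop forces $SH=0$ (Cant–Hedicke–Kilgore [CHK, Theorem 1.1]).
- For semipositive $W$, a slightly larger class than ours, an extensible positive loop forces $SH=SH_e$ ([CHK, §1.2.6], Cant [C]). Drobnjak [D] gives topological obstructions to extensibility for free circle actions.
- It is conjectured in [CHK, §1.2.6] that $SH/SH_e$ is always zero or infinite-dimensional. It is verified there when an extensible positive loop exists.
- For periodic Reeb flows on boundaries of Liouville domains, Rabinowitz Floer homology is known to be periodic under index-positivity assumptions (Uebele [Ue]), or given a suitable positively monotone orbifold compactification (Gathercole–Simeonov [GS]).

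### New results

Neither theorem assumes that the loop extends.

**Theorem A.** *For every positive loop $\varphi$,*
$$SH(W)=SH_e(W)\iff \sup_{k\ge0}d_k<\infty .$$
*If $SH\ne SH_e$, there is $c>0$ such that $\max_{0\le k\le M}d_k\ge c\log M$ for all large $M$.*

*In particular, for aspherical $W$ the following are equivalent: $SH(W)=0$; the sequence $d_k$ is bounded; $d_k=o(\log k)$.*

This contains [CHK, Theorem 1.1] and supplies its converse. It also weakens the geometric hypothesis of that theorem, which is the case of empty support in the next statement.

**Corollary.** *Let $W$ be aspherical. Suppose some positive loop extends to a Hamiltonian isotopy whose time-one map has Hamiltonian displaceable support. Then $SH(W)=0$.*

Suppose $Y$ is connected and $(\det_{\mathbb C}TW)^{\otimes2}$ is trivialized. The *Maslov index* of $\varphi$ is the winding number of $\det^2(d\Phi_t)$ along an orbit near infinity.

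**Theorem B.** *Let $Y$ be connected. Then $SH(W)/SH_e(W)$ is zero or infinite-dimensional in each of the following cases.*

1. *$2c_1(W)=0$ and $Y$ has a positive loop of nonzero Maslov index.*
2. *$Y$ has a positive loop whose orbits are nonzero in $H_1(W;\mathbb Q)$.*
3. *$c_1(W)=0$ and $Y$ has a periodic Reeb flow.*

*In cases 1 and 2, if the quotient is nonzero, both $d_k$ and the rank of $HF(\varphi_{kt}R_{\varepsilon t})\to SH/SH_e$ grow linearly in $k$.*

For example, every Liouville filling with $c_1=0$ of a connected contact manifold with a periodic Reeb flow has zero or infinite-dimensional symplectic cohomology. No index-positivity or compactification is needed. For positive loops outside these three cases we prove Theorem A, but not the conjecture.

### Method and credit

The naturality isomorphisms used in [CHK] are unavailable when $\tau\neq\mathrm{id}$. Instead we try to lift the unit of $H^*(Y)$ to a Floer cocycle for $\tau^k$. In characteristic two, squaring doubles the action depth of the obstruction to doing so. This produces long bars at all highly even iterates, and these bars must overlap.

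We use V-shaped Hamiltonians as in [CFO, CO] and a cut-off action as in McLean–Ritter [MR]. The crossing energy bound is of the type due to Usher and Hein [H]. The squaring formula is the classical cup-one formula behind Kudo's transgression theorem. Its use here is inspired by Seidel's equivariant product [S2] and Shelukhin's work on bar lengths under iteration [Sh].

## 2. Floer-theoretic background

Choose a contact form $\alpha$ whose period spectrum is discrete, for example a nondegenerate or periodic one. Let $R$ be its Reeb field. Let $\Sigma\subset\mathbb R$ consist of $0$, the periods, and their negatives, and let $T_{\min}\in(0,\infty]$ be the least period.

After scaling $\alpha$, we can write $W=W_0\cup([1,\infty)\times Y)$, with $\omega=d(r\alpha)$ on the end and $\operatorname{supp}\tau\subset\operatorname{int}W_0$. We extend $\Phi_t$ by $\Phi_{t+1}=\Phi_t\tau$. Our conventions are $\omega(\cdot,X_H)=dH$, with inputs at $s=+\infty$.

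For $k\in\mathbb Z$ and $v\notin\Sigma$, put
$$V(k,v)=HF(\varphi_{kt}\circ R_{vt}).$$

We use the standard transversality, compactness and gluing theory for strongly semipositive manifolds [HS, S1, R], and the following facts from [CHK, §2] and [C].

**(F1)** $HF$ is defined for contact isotopies whose time-one map has no discriminant points. A family of isotopies whose time-one maps form a non-negative path induces a continuation map. These maps are functorial and invariant under homotopies of such families. Moreover $SH=\varinjlim_vV(0,v)$.

**(F2)** $V(k,v)$ is the fixed point Floer cohomology of $\tau^k\psi_1$, for any nondegenerate extension $\psi_t$ of $R_{vt}$. Equivalently, it is computed by a Hamiltonian of slope $v$ at infinity on the mapping torus
$$M_k=(\mathbb R\times W)/\big((t+1,x)\sim(t,\tau^kx)\big).$$
Continuation in $v$ is induced by monotone homotopies.

**(F3)** There are pair-of-pants products $V(k,v)\otimes V(0,v')\to V(k,v+v')$, compatible with continuation. For $v>0$ there are classes $1_v\in V(0,v)$, compatible with continuation, which map to the unit $1\in SH$. Multiplication by $1_v$ is the continuation map.

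**(F4)** For any $v<0$ outside $\Sigma$, the unit lies in the image of $V(0,v)\to SH$ if and only if $SH=SH_e$ [C, Theorems 1 and 2]. For aspherical $W$ this image consists of nilpotent elements [CHK, §2.3.3], so the condition is equivalent to $SH=0$.

Let $X_s$ generate $\varphi_s$. By positivity and periodicity there are constants $0<m_-\le m_+$ with
$$m_-\le \frac{\alpha(X_s)}{\alpha((\varphi_s)_*R)}\le m_+\qquad\text{for all }s\in\mathbb R.$$
Write $(k,v)\preceq(k',v')$ if $m_\pm(k'-k)+(v'-v)\ge0$ for both signs.

**Lemma 1.** *Continuation makes $V$ a functor on this preordered set.*

*Proof.* To $(s,v)\in\mathbb R^2$ associate the isotopy $t\mapsto\varphi_{st}R_{vt}$. Along a path with $m_\pm\dot s+\dot v\ge0$, the time-one maps $\varphi_sR_v$ form a non-negative path. Such paths with given endpoints form a convex set. Now apply (F1). ∎

Fix $a>0$ such that
$$3a<\min(T_{\min},m_-),\qquad 2^ia\notin\Sigma\ \text{ for all } i\ge0 .$$
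Put $U_k=V(k,a)$, so that $d_k=\dim U_k$. The families $(k,a)$ and $(0,v)$ are mutually cofinal, hence $\varinjlim U_k=SH$.

The persistence module $(U_k)_{k\in\mathbb Z}$ is a direct sum of interval modules [CB]. We call the intervals *bars*. Thus $d_k$ counts the bars containing $k$. A bar *breaks at $k$* if it contains exactly one of $k-1$ and $k$.

## 3. A filtered model

### 3.1. The complexes

Let $b\ge2a$ satisfy $2^ib\notin\Sigma$ for all $i\geq 0$. We take $b=2a$ everywhere except in §6.2. Choose a smooth function $h:[1,\infty)\to\mathbb R$ with
$$h'=-b\text{ on }[1,3],\qquad h''>0\text{ on }(3,5),\qquad h(4)=h'(4)=0,\qquad h'=a\text{ on }[5,\infty).$$
Put $A(r)=rh'(r)-h(r)$ and $\kappa=3b+h(3)$. The function $A$ is strictly increasing on $[3,5]$, and
$$A(3)=-\kappa,\qquad A(4)=0,\qquad A(5)<5a<\kappa. \tag{1}$$

A *weight* is a power of two $w\ge1$. On $\{r\ge1\}$, the one-periodic orbits of $wh$ lie at the finitely many radii $r\in(3,5)$ with $wh'(r)\in\Sigma$. For each weight, choose $\rho_N<4<\rho_P$ such that $|wh'|<a$ on $[\rho_N,\rho_P]$. Fix a cylindrical almost complex structure $J_0$ of contact type.

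Define Floer data $(H,J)$ on $M_k$ as follows.

- On $\{r\ge1\}$, $H$ is a $C^2$-small nondegenerate perturbation of $wh$, supported near the radii containing orbits.
- $J=J_0$ on $\{1\le r\le3\}\cup\{r\ge5\}$ and near $r=3,\rho_N,\rho_P$.
- The data on $\{r\ge1\}$ do not depend on $k$.
- Over $W_0$ the data are arbitrary, subject to nondegeneracy and regularity.

Let $(C(k,w),\partial)$ be the Floer complex. A generator is *inner* if it lies in $W_0$, and *outer* otherwise. Define its *level* by
$$\operatorname{lev}(x)=\begin{cases}-w\kappa&x\text{ inner},\\ wA(r)&x\text{ outer, arising from the radius }r.\end{cases}$$
By (1), outer levels lie in $(-w\kappa,w\kappa)$. Let
$$D\subset N\subset P\subset C=C(k,w)$$
be spanned, respectively, by the inner generators, the generators of negative level, and those of non-positive level.

### 3.2. The product and its commutativity homotopy

For $\sigma\in\mathbb R/\mathbb Z$, put
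$$f_\sigma(z)=z^2-e^{2\pi i\sigma},\qquad S_\sigma=\mathbb C\setminus f_\sigma^{-1}(0),\qquad \theta_\sigma=-\tfrac1{2\pi}\arg f_\sigma:S_\sigma\to\mathbb R/\mathbb Z .$$
The two finite punctures are inputs, with cylindrical coordinates given by $f_\sigma=e^{-2\pi(s+it)}$. Infinity is the output, with coordinates given by $\sqrt{f_\sigma}=e^{-2\pi(s+it)}$, using the branch asymptotic to $z$. The closed form $\beta=d\theta_\sigma$ equals $dt$ on the inputs and $2\,dt$ on the output.

We use two kinds of flat $W$-bundles.

- The bundle $\theta_\sigma^*M_k$ restricts to $M_k,M_k$ on the inputs and to $M_{2k}$ on the output.
- On $S_0$ we also pull back $M_k$ by a map to $\mathbb R/\mathbb Z$ equal to $-t$, $t$ and $0$ on the three ends. This gives inputs $M_{-k},M_k$ and output $M_0$.

Since $\tau$ is supported in $W_0$, the part $\{r\ge1\}$ of each bundle is canonically trivial.

Consider sections satisfying $(du-X_K)^{0,1}=0$, where $K$ is a Hamiltonian-valued one-form. We require that:

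- $(K,J)$ converges exponentially to the chosen data, of weight $w$ at the inputs and $2w$ at the output;
- $K=wh\,\beta$ and $J=J_0$ on $\{1\le r\le3\}\cup\{r\ge5\}$;
- on $\{3<r<5\}$, $K$ is a small perturbation of $wh\,\beta$, so that the integral over the surface of the sup norm of its curvature there is small.

The maximum principle applies at infinity because $\beta$ is closed. Counting rigid solutions on $S_0$, with Novikov exponent $\int u^*\omega$, gives chain maps
$$\mu:C(k',w)\otimes C(k,w)\to C(k'+k,2w),\qquad k'=\pm k .$$
For $k=0$ this induces the product in (F3).

We use the same data on $S_0\times\{r\ge1\}$ for all pairs $(k',k)$. This is compatible with transversality. Each moduli problem is regular for a residual set of outer and inner data, and there are only countably many problems.

For $k'=k$, extend the data on $S_0$ to a generic family over $\sigma\in\mathbb R/\mathbb Z$. Going once around this circle returns to the same surface, bundle, end coordinates and Floer data, with the two inputs exchanged. Counting rigid solutions over $\sigma\in(0,1)$ therefore gives a map $\nu:C(k,w)^{\otimes2}\to C(2k,2w)$ with
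$$\partial\nu(x,y)+\nu(\partial x,y)+\nu(x,\partial y)=\mu(x,y)+\mu(y,x). \tag{2}$$

### 3.3. Energy estimates

Write $\nabla u=du-X_K$ and $Z=\{2\le r\le3\}$. The equation on $Z$ does not depend on $k$ or on the perturbations.

**Lemma 2.** *Fix $w$, and let $S$ be the cylinder or $S_0$. There is $\hbar>0$, independent of $k$ and of the perturbations, such that every finite-energy solution on $S$ meeting $\{r=5/2\}$ satisfies*
$$E_Z:=\tfrac12\int_{u^{-1}(Z)}|\nabla u|^2\ge\hbar .$$

*Proof.* Give $S$ a metric that is cylindrical on the ends. If $S$ is the cylinder, regard all of it as an end. Let $Z'=\{2.2\le r\le2.8\}$ and $Z''=\{2.4\le r\le2.6\}$. All constants implicit in $\lesssim$ depend only on $S$ and the data on $Z$.

There is $c>0$ such that every twisted loop $x$ meeting $Z'$ satisfies
$$\int_{x^{-1}(Z)}|\dot x+vR|^2dt\ge c\qquad\text{for } v\in\{wb,2wb\}.$$
Otherwise take a sequence for which the integral tends to zero. Since $dr(R)=0$, these loops eventually lie in $Z$. A subsequence then converges to a one-periodic orbit of $-vR$, contradicting $v\notin\Sigma$.

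Integrating in $s$, we find that the part of $u^{-1}(Z')$ in the ends has area $\lesssim E_Z$.

Let $\chi(r)\in[0,1]$ equal $1$ on $Z''$ and have support in $Z'$, and put $\zeta=\chi\circ u$. Then $\int_{\rm ends}\zeta^2\lesssim E_Z$. Also $\int_S|d\zeta|^2\lesssim E_Z$, because $dr(X_K)=0$ on $Z$. The Poincaré inequality on a connected compact part of $S$ overlapping the ends now gives $\int_S\zeta^2\lesssim E_Z$.

Thus $u^{-1}(Z'')$ has area $\lesssim E_Z$. Since $X_K$ is bounded on $Z$, the graph of $u$ also has area $\lesssim E_Z$ in $S\times Z''$.

This graph is a properly embedded pseudoholomorphic curve for a fixed almost complex structure on $S\times Z$, which is translation invariant on the ends. It passes through a point with $r=5/2$. The monotonicity lemma [Si] bounds its area in $S\times Z''$ below by a positive constant. ∎

Each argument below involves finitely many weights. We fix these first, and then take the perturbations small.

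**Lemma 3.** *For sufficiently small perturbations the following hold.*

(a) *$D,N,P$ are subcomplexes. Both $\mu$ and $\nu$ send*
$$P\otimes P\to P,\qquad P\otimes N+N\otimes P\to N,\qquad D\otimes D\to D,\qquad D\otimes C\to N .$$

(b) *The complex $Q_w=P/N$ does not depend on $k$. The map $\bar\mu:Q_w\otimes Q_w\to Q_{2w}$ induced by $\mu$ does not depend on $(k',k)$.*

*Proof.* Choose a nondecreasing function $\varrho(r)$ that vanishes near $r=1$ and equals $r$ for $r\ge2$. Extend it by zero over $W_0$. Then $\omega'=d(\varrho\alpha)$ is exact and has a $\tau$-invariant primitive. It is non-negative on $J$-complex lines, and equals $\omega$ on $\{r\ge2\}$.

Put $K'=K$ on $\{r\ge2\}$, and $K'=w(\kappa-b\varrho)\beta$ elsewhere. On the cylinder, $K=H\,dt$ and $\beta=dt$. The two definitions match, because $h=\kappa-br$ on $[1,3]$. Fibrewise, we have $\omega'(\cdot,X_K)=dK'$ everywhere.

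Define the action $\mathcal A(x)=\int x^*(\varrho\alpha)-\int x^*K'$. It equals $-w\kappa$ on inner generators. On outer generators it is as close to $\operatorname{lev}(x)$ as we wish.

Let $E'(u)=\int\omega'(\nabla u(\partial_s),\nabla u(\partial_t))\,ds\,dt$, written in local conformal coordinates. Then $E'(u)\ge E_Z\ge0$. By Stokes' theorem, $E'(u)$ is the total input action minus the output action, plus a curvature integral.

Since $\beta$ is closed, the curvature of $K'$ vanishes outside $\{3<r<5\}$, and it is small there. So for any prescribed $\eta>0$ we can arrange
$$\Big|E'(u)-\Big(\sum\operatorname{lev}(\text{inputs})-\operatorname{lev}(\text{output})\Big)\Big|<\eta \tag{3}$$
for all solutions counted by $\partial$, $\mu$ and $\nu$.

Only finitely many levels occur. For small $\eta$, (3) therefore implies that the output level is at most the sum of the input levels. Together with (1), this proves (a).

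For (b), also take $\eta<\hbar$. A solution all of whose asymptotics have level zero has $E'<\hbar$. By Lemma 2 and connectedness, it stays in $\{r>5/2\}$. The equations and the Novikov exponents there are independent of $k$ and $k'$. ∎

**Lemma 4.** *The sequence $H(D)\to H(N)\to H(P)\to H(C)$ is isomorphic to the sequence of continuation maps*
$$V(k,-wb)\to V(k,-a)\to V(k,a)\to V(k,wa).$$

*Proof.* Put $\rho_D=3$. For $F\in\{D,N,P\}$, let $H_F$ agree with $H$ on $W_0\cup\{r\le\rho_F\}$. Continue it radially, creating no further orbits, to final slope $-wb$, $-a$ or $a$ respectively. For small perturbations we can arrange $H_D\le H_N\le H_P\le H$. The generators of $H_F$ are those of $F$.

We use the integrated maximum principle ([AS, Lemma 7.2], [CO, Lemma 2.2]). Suppose that along $\{r=\rho\}$ the almost complex structure is of contact type and the Hamiltonian is radial and independent of $s,t$. Then a Floer cylinder, or a monotone continuation cylinder, with both asymptotics inside this hypersurface stays inside it. The proof uses exactness only on $\{r\ge\rho\}$, and it allows either sign of the slope because $dt$ is closed.

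It follows that the Floer complex of $H_F$ is $F$. Now take a monotone homotopy from $H_F$ to the next Hamiltonian, constant on $W_0\cup\{r\le\rho_F\}$. Its solutions do not increase $\mathcal A$, so their outputs are generators of $F$. They therefore stay in the region where the equation is independent of $s$. The rigid ones are stationary, so the continuation map is the inclusion. ∎

## 4. Squaring

Write $\bar x\in Q_w$ for the image of $x\in P$. In weight one we have $P=C$, since $a<T_{\min}$. Choose a cycle $e^0_0\in C(0,1)$ representing $1_a$.

Fix an integer $p\ge1$. By Lemma 3(b), we may regard the level-zero part of $e_0^0$ as a chain $e_0^\pm\in C(\pm p,1)$, and then $\partial e_0^\pm\in N$. Consider the condition
$$\partial e_0^\pm\in D. \tag{$*$}$$
It holds automatically if $b=2a$, because then $b<T_{\min}$ and so $N=D$ in weight one.

**Proposition 5.** *Assume $(*)$ and $SH\ne SH_e$. Let $w=2^j$ and $k=wp$. Then there is a cycle $\bar e\in Q_w$ such that, in $C(k,w)$:*

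(a) *some lift $e\in P$ of $\bar e$ satisfies $\partial e\in D$;*

(b) *no lift of $\bar e$ to $P$ lies in $N+\partial C$.*

*Proof.* For $\epsilon\in\{-,0,+\}$, define $e_i^\epsilon\in C(\epsilon2^ip,2^i)$ recursively by
$$e^\epsilon_{i+1}=\mu(e_i^\epsilon,e_i^\epsilon)+\nu(e_i^\epsilon,\partial e_i^\epsilon).$$
Write $x=e_i^\epsilon$. The Leibniz rule and (2) give
$$\partial\mu(x,x)=\mu(\partial x,x)+\mu(x,\partial x),$$
$$\partial\nu(x,\partial x)=\nu(\partial x,\partial x)+\mu(x,\partial x)+\mu(\partial x,x).$$
Adding these in characteristic two, we obtain
$$\partial e^\epsilon_{i+1}=\nu(\partial e_i^\epsilon,\partial e_i^\epsilon). \tag{4}$$

By induction, using (4) and Lemma 3(a),
$$e_i^\epsilon\in P,\qquad \partial e_i^\epsilon\in D,\qquad \bar e^\epsilon_{i+1}=\bar\mu(\bar e_i^\epsilon,\bar e_i^\epsilon).$$
By Lemma 3(b), $\bar e_i^\epsilon$ does not depend on $\epsilon$. For $\epsilon=0$, the chain $e_i^0$ is a cycle and $e^0_{i+1}=\mu(e_i^0,e_i^0)$. By (F3), its class maps to $1\in SH$.

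Set $\bar e=\bar e_j^0$. The lift $e_j^+$ proves (a).

For (b), suppose that a lift $e\in P$ of $\bar e$ has the form $e=x+\partial y$, with $x\in N$ and $y\in C$. In $C(0,2w)$ we have
$$\mu(e_j^-,e)=\mu(e_j^-,x)+\mu(\partial e_j^-,y)+\partial\mu(e_j^-,y).$$
The first two terms on the right lie in $N$, by Lemma 3(a). By Lemma 3(b), the left side is congruent to $e^0_{j+1}$ modulo $N$.

Hence $e^0_{j+1}$ is homologous to a cycle in $N$. By Lemma 4, the unit of $SH$ comes from $V(0,-a)$. This contradicts (F4). ∎

**Corollary 6.** *Under the same assumptions, one of the following holds.*

(L) *Some class in $V(k,-wb)$ has nonzero image in $V(k,-a)$ and zero image in $V(k,a)$.*

(R) *The cycle $\bar e$ lifts to a cycle in $P$. Every such lift defines a class in $V(k,a)$ whose image in $V(k,wa)$ does not come from $V(k,-a)$.*

*Proof.* Take $e$ as in Proposition 5(a). If $[\partial e]\ne0$ in $H(N)$, the class $[\partial e]\in H(D)$ gives (L), by Lemma 4. Otherwise $\partial e=\partial x$ for some $x\in N$. Then $e+x$ is a cycle lifting $\bar e$, and Proposition 5(b) gives (R). ∎

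## 5. Proof of Theorem A

Take $b=2a$, and put $\ell(w)=\lfloor(w-1)a/m_+\rfloor$. If $\ell=\ell(w)\ge1$, the definition of $\preceq$ gives
$$(k,-wb)\preceq(k-\ell,a)\preceq(k-1,a)\preceq(k,-a)\preceq(k,a)\preceq(k+\ell,a)\preceq(k,wa). \tag{5}$$

**Lemma 7.** *Suppose $SH\ne SH_e$. Let $w$ be a weight with $\ell=\ell(w)\ge1$, and let $k>0$ be divisible by $w$. Then some bar breaks at $k$ and contains either $[k-\ell,k-1]$ or $[k,k+\ell]$.*

*Proof.* Apply Corollary 6 and (5). In case (L), some class in $U_{k-\ell}$ is nonzero in $U_{k-1}$ and zero in $U_k$. In case (R), some class in $U_k$ has an image in $U_{k+\ell}$ that does not come from $U_{k-1}$. These give the two kinds of bar. ∎

**Lemma 8.** *Fix a weight $w_0$ with $\ell(w_0)\ge1$, and consider $C(k,w_0)$. Then $\operatorname{coker}(U_{k-1}\to U_k)$ is a subquotient of $H(P/D)$. Also $\ker(U_k\to U_{k+1})$ is a subquotient of $H(C/P)$, through the connecting map.*

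*Proof.* By (5) and Lemma 4, the map $H(D)\to H(P)=U_k$ factors through $U_{k-1}$, and $H(P)\to H(C)$ factors through $U_{k+1}$. Apply the long exact sequences of the pairs. ∎

The outer generators of $C(k,w_0)$ do not depend on $k$. If there are $B$ of them, then at most $B$ bars begin at any given integer. In particular,
$$d_k\le d_0+Bk\qquad(k\ge0). \tag{6}$$

### 5.1. If $SH\ne SH_e$, the dimensions are unbounded

Choose a power of two $q$ with $(q-1)a\ge2m_+$. Then $\ell(q^i)\ge2q^{i-1}$ for all $i\ge1$.

Fix $L\ge1$ and put $k_L=q^L$. We proceed downwards for $i=L,\dots,1$. Given a positive integer $k_i$ divisible by $q^i$, Lemma 7 provides a bar $I_i$ that breaks at $k_i$ and contains
$$[k_i,\,k_i+2q^{i-1}]\qquad\text{or}\qquad[k_i-2q^{i-1},\,k_i-1].$$
Put $\sigma_i=1$ in the first case and $\sigma_i=-1$ in the second, and define
$$k_{i-1}=k_i+\sigma_iq^{i-1}.$$
This integer is divisible by $q^{i-1}$. Since $1+q+\dots+q^{t-1}<q^t$ for every $t$, all the $k_i$ lie in $(0,2q^L)$. For the same reason,
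$$1\le\sigma_i(k_t-k_i)\le2q^{i-1}-1\qquad(0\le t<i).$$

So $I_i$ contains both $k_t-1$ and $k_t$ whenever $t<i$. In particular $I_i$ does not break at $k_t$, and hence $I_i\ne I_t$ for $1\le t<i$. The bars $I_1,\dots,I_L$ are thus distinct, and all of them contain $k_0$. Therefore $d_{k_0}\ge L$. We conclude that
$$\max_{0\le k\le M}d_k\ \ge\ \lfloor\log_q(M/2)\rfloor .$$

### 5.2. If $SH=SH_e$, the dimensions are bounded

Choose a generic $v>m_+$. By (F4) and (F1), there are $y\in V(0,-v)$ and a generic $T>0$ such that $y$ maps to $1_T$. Choose an integer $l\ge T/m_-$.

Let $x\in U_k$. By (F3), the classes $x$ and $xy\in V(k,a-v)$ have the same image in $V(k,a+T)$. Moreover,
$$(k,a-v)\preceq(k-1,a),\qquad (k,a+T)\preceq(k+l,a).$$
So $U_k$ and $U_{k-1}$ have the same image in $U_{k+l}$. Hence no bar beginning at $k$ contains $k+l$.

A bar containing $k\ge0$ therefore either contains $0$ or begins in $(k-l,k]$. This gives $d_k\le d_0+Bl$, and completes the proof of Theorem A. ∎

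### 5.3. Proof of the Corollary

Compose a compactly supported isotopy displacing $\operatorname{supp}\tau$ with an extension of $R_{at}$ supported far out in the end, and perturb. This gives a nondegenerate extension $\psi_t$ of $R_{at}$ such that $\psi_1$ displaces $\operatorname{supp}\tau$.

Suppose $\tau^k\psi_1(x)=x$. If $\psi_1(x)$ were in $\operatorname{supp}\tau$, then $x$ would be too, which is impossible. Hence $\tau^k\psi_1=\psi_1$ near $x$. By (F2), $d_k\le\#\operatorname{Fix}(\psi_1)$ for all $k$. Theorem A gives $SH=0$. ∎

## 6. Proof of Theorem B

Assume $SH\ne SH_e$. The subspace $SH_e$ lies in the image of $U_0$. Consequently, bars $[k,\infty)$ with $k>0$ give linearly independent classes in $SH/SH_e$.

### 6.1. Cases 1 and 2

In case 1, use the Conley–Zehnder grading. In case 2, grade orbits by their pairing with a class in $H^1(W;\mathbb Z)$ that is nonzero on the orbits of $\varphi$. In both cases $\partial$ is homogeneous and continuation preserves degree. So each bar has a degree.

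An outer generator $x$ of $C(k,w_0)$ corresponds to the closed orbit $t\mapsto\Phi_{kt}(x(t))$. On the connected set $\{r\ge1\}$, the isotopy $\Phi_t$ is a loop. Therefore
$$\deg_k(x)=\deg_0(x)+k\delta$$
for a constant $\delta\ne0$. Up to sign, $\delta$ is the Maslov index in case 1 and the chosen pairing in case 2.

By Lemma 8, there is a constant $B'$ such that a bar of degree $g$ can break at $k$ only if $|g-k\delta|\le B'$. A finite bar breaks twice, so it has at most $2B'/|\delta|$ elements.

Choose a weight $w$ with $\ell(w)>2B'/|\delta|$. By Lemma 7, for every positive multiple $k$ of $w$ there is a bar $(-\infty,k-1]$ or $[k,\infty)$. Bars of the first kind contain $0$, so there are at most $d_0$ of them. Together with (6), this gives
$$\lfloor M/w\rfloor-d_0\ \le\ \operatorname{rank}(U_M\to SH/SH_e)\ \le\ d_M\ \le\ d_0+BM .$$
This proves cases 1 and 2, including linear growth.

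### 6.2. Case 3

Take $\alpha$ to be the periodic contact form, with minimal common period $T_0$. Take $\varphi_t=R_{T_0t}$, so that we may use $m_\pm=T_0$. Trivialize $\det_{\mathbb C}TW$. By case 1, we may assume that the Maslov index is zero. The degrees of outer generators are then independent of $k$.

We normalize the grading so that critical points of $C^2$-small Hamiltonians have their Morse index as degree. Then $\partial$ has degree $+1$.

**Claim.** *Every outer generator has degree at least $0$. A generator arising from a radius with $T=wh'(r)\notin T_0\mathbb Z$ has degree at least $2$.*

To prove this, choose a Reeb-invariant compatible complex structure on $\ker\alpha$. Along an orbit of signed period $T$, the linearized Reeb flow is a unitary path. In a frame compatible with the determinant trivialization, it is homotopic with fixed endpoints to
$$\operatorname{diag}(e^{2\pi i\vartheta_1t},\dots,e^{2\pi i\vartheta_{n-1}t}).$$
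Some iterate of the orbit is an iterate of a full orbit of $\varphi$, which has index zero. Hence $\sum\vartheta_i=0$.

On the plane spanned by $\partial_r$ and $R$, the linearized Hamiltonian flow is a shear with $h''>0$. After perturbation it contributes $0$ or $1$ to the degree. By the index formula for rotations and semicontinuity of the index, nearby nondegenerate orbits have degree at least
$$-2\sum\lfloor\vartheta_i\rfloor=2\sum(\vartheta_i-\lfloor\vartheta_i\rfloor).$$
This is a non-negative even integer. If it is zero, then $dR_T$ is the identity at a fixed point of $R_T$. Since $R_T$ is an isometry of the connected manifold $Y$ for an invariant metric, it follows that $R_T=\mathrm{id}$. Thus $T\in T_0\mathbb Z$, and the claim is proved.

The claim gives $H^{-1}(C/P)=0$. By Lemma 8, each map $U_k\to U_{k+1}$ is injective in degree zero. So every bar of degree zero is unbounded above.

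Now fix $w=2^j$. Choose $b$ as in §3.1 with
$$T_0-a/w<b<T_0 .$$
Take $p=1$, and choose $e_0^0$ of degree zero. In weight one, the generators of $N/D$ have signed periods in $(-T_0,0)$, and hence have degree at least two. The chains $\partial e_0^\pm\in N$ have degree one, so they lie in $D$.

Thus $(*)$ holds, and Corollary 6 applies with $k=w$. The cycle $\bar e=\bar e_j^0$ has degree zero.

In case (L), the choice of $b$ gives
$$(w,-wb)\preceq(0,a)\preceq(w-1,a)\preceq(w,-a)\preceq(w,a).$$
So some bar contains $0$ and has greatest element $w-1$. This can happen for at most $d_0$ values of $j$.

In case (R), take the degree-zero part of a cycle lifting $\bar e$. It is again a cycle lifting $\bar e$. Its class in $U_w$ does not come from $V(w,-a)$, and hence does not come from $U_{w-1}$. So a bar of degree zero begins at $w$, and this bar must be $[w,\infty)$.

The module $(U_k)$ does not depend on $b$. It therefore has a bar $[2^j,\infty)$ for all but finitely many $j$. Hence $SH/SH_e$ is infinite-dimensional. ∎

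## References

- **[AS]** M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).
- **[C]** D. Cant, *Remarks on eternal classes in symplectic cohomology*, arXiv:2410.03914.
- **[CB]** W. Crawley-Boevey, *Decomposition of pointwise finite-dimensional persistence modules*, J. Algebra Appl. 14 (2015).
- **[CFO]** K. Cieliebak, U. Frauenfelder, A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. Éc. Norm. Supér. 43 (2010).
- **[CHK]** D. Cant, J. Hedicke, E. Kilgore, *Extensible positive loops and vanishing of symplectic cohomology*, arXiv:2311.18267.
- **[CO]** K. Cieliebak, A. Oancea, *Symplectic homology and the Eilenberg–Steenrod axioms*, Algebr. Geom. Topol. 18 (2018).
- **[D]** D. Drobnjak, *Exotic symplectomorphisms of strong fillings*, arXiv:2610.22782.
- **[GS]** E. Gathercole, B. Simeonov, *On the symplectic cohomology of orbifold divisor complements*, arXiv:2611.14449.
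- **[H]** D. Hein, *The Conley conjecture for irrational symplectic manifolds*, J. Symplectic Geom. 10 (2012).
- **[HS]** H. Hofer, D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.
- **[MR]** M. McLean, A. Ritter, *The McKay correspondence for isolated singularities via Floer theory*, J. Differential Geom. 124 (2023).
- **[MU]** W. Merry, I. Uljarević, *Maximum principles in symplectic homology*, Israel J. Math. 229 (2019).
- **[R]** A. Ritter, *Circle actions, quantum cohomology, and the Fukaya category of Fano toric varieties*, Geom. Topol. 20 (2016).
- **[S1]** P. Seidel, *$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings*, Geom. Funct. Anal. 7 (1997).
- **[S2]** P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015).
- **[Sh]** E. Shelukhin, *On the Hofer–Zehnder conjecture*, Ann. of Math. 195 (2022).
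- **[Si]** J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Birkhäuser, 1994.
- **[U]** I. Uljarević, *Floer homology of automorphisms of Liouville domains*, J. Symplectic Geom. 15 (2017).
- **[Ue]** P. Uebele, *Periodic Reeb flows and products in symplectic homology*, J. Symplectic Geom. 17 (2019).
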